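\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\leqf}{\leq^{\operatorname{fin}}}
\newcommand{\po}{\mathsf{PO}}
\newcommand{\wpo}{\mathsf{WPO}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\pica}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\kf}{\mathsf{KF}}
\newcommand{\rec}{\mathsf{Rec}}
\newcommand{\N}{\mathbb N}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tlae}{\trianglelefteq_{\operatorname{ae}}}
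\newcommand{\kriz}{K\v{r}\'{i}\v{z}}

\title[The Kruskal-Friedman theorem with and without uniformity]{Reverse mathematics of the Kruskal-Friedman theorem, with and without uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund has shown that a uniform Kruskal-Friedman theorem with labels from an infinite ordinal~$\nu$ is equivalent to $\Pi^1_1$-recursion along~$\nu$. We prove this equivalence in $\rca$ for all well orders, including the finite ones, and we extend it to the minimality principle of I.~\kriz{} in its original form. This settles two questions from Freund's paper. The known reversal rests on an ordinal analysis, which we replace by a short combinatorial argument. That argument also determines the strength of the original Kruskal-Friedman theorem for trees: it holds precisely if, for each well order~$\nu$, every set lies in an $\omega$-model of $\Pi^1_1$-recursion along~$\nu$. Finally, we show that tree theorems with finitely many gap labels axiomatize the $\Pi^1_2$-consequences of $\Pi^1_1$-comprehension.
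\end{abstract}

\keywords{Kruskal-Friedman theorem, gap condition, $\Pi^1_1$-transfinite recursion, minimal bad sequences, dilators, $\omega$-models, reverse mathematics}
\subjclass[2020]{03B30, 06A07, 03F35, 03F15}

\maketitle

\section{Introduction}

Let us first describe the orders that we study. Throughout, well orders are countable and non-empty, with least element~$0$. For well orders $\nu$ and~$\lambda$, the set $\mathcal T[\nu;\lambda]$ consists of the finite rooted trees in which each vertex carries a \emph{gap label} $\alpha<\nu$ and a \emph{plain label} $\xi<\lambda$. We write such a tree as $(\alpha,\xi)\star[s_0,\ldots,s_{m-1}]$, where the bracket is the multiset of immediate subtrees. An inequality
\begin{equation*}
s=(\alpha,\xi)\star[s_0,\ldots,s_{m-1}]\leq(\beta,\eta)\star[t_0,\ldots,t_{n-1}]
\end{equation*}
holds if and only if $\alpha\leq\beta$ and at least one of the following is true:
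\begin{enumerate}[label=(T\arabic*)]
\item $\xi\leq\eta$, and $s_i\leq t_{\varphi(i)}$ for all $i<m$, for some injection $\varphi:m\to n$;
\item $s\leq t_j$ for some $j<n$.
\end{enumerate}
If $\lambda$ has a single element, we drop the plain labels and write $\mathcal T[\nu]$. The order is then H.~Friedman's embeddability with strong gap condition. The \emph{Kruskal-Friedman theorem} says that each $\mathcal T[\nu]$ is a well partial order. In other words, it contains no \emph{bad} sequence, which would be an infinite sequence with $t_i\not\leq t_j$ for all $i<j$. Friedman proved the statement for all finite~$\nu$ and showed that this is beyond the reach of~$\pica$ (see~\cite{simpson85}). The general case is due to \kriz~\cite{kriz}, who derived it from a minimality principle for bad sequences.

Building on work with M.~Rathjen and A.~Weiermann~\cite{frw}, Freund~\cite{freund} has formulated a uniform version of the theorem. We recall the notions involved. A \emph{quasi embedding} is an order reflecting map between partial orders. A \emph{$\po$-dilator} is an endofunctor $W$ on the category of partial orders and quasi embeddings that preserves embeddings and comes with natural maps $\supp$ from $W(X)$ to the finite subsets of~$X$. One demands that $u\in W(Y)$ lies in the range of $W(f)$ whenever $f:X\to Y$ is an embedding with $\supp(u)\subseteq\rng(f)$. A \emph{$\wpo$-dilator} is a $\po$-dilator that preserves well partial orders. Write $a\leqf b$ if each element of $a$ is below or equal to some element of~$b$. Then $W$ is \emph{normal} if $u\leq v$ entails $\supp(u)\leqf\supp(v)$. For normal~$W$, a \emph{$\nu$-Kruskal fixed point} is a partial order $X$ with a bijection $\kappa:\nu\times W(X)\to X$ such that
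\begin{equation}\label{eq:fp}
\kappa(\alpha,u)\leq\kappa(\beta,v)\quad\Leftrightarrow\quad\alpha\leq\beta\text{ and }\big(u\leq v\text{ or }\{\kappa(\alpha,u)\}\leqf\supp(v)\big).
\end{equation}
By \cite[Section~2]{freund}, the base theory $\rca$ proves that there is an initial such fixed point~$\mathcal TW[\nu]$. The \emph{uniform Kruskal-Friedman theorem for~$\nu$} asserts that $\mathcal TW[\nu]$ is a well partial order for every normal $\wpo$-dilator~$W$. To recover $\mathcal T[\nu;\lambda]$, let $W(X)$ be the product of $\lambda$ with the finite multisets over~$X$. This is a normal $\wpo$-dilator in~$\aca$, by Higman's lemma. Dilators are coded by their restrictions to finite orders, as explained in~\cite{frw}. For background on reverse mathematics we refer to~\cite{simpson09}.

The main result of~\cite{freund} states that the uniform theorem for an \emph{infinite}~$\nu$ is equivalent to $\Pi^1_1$-recursion along~$\nu$, over $\rca$ with the chain antichain principle. Since then, P.~Uftring~\cite{uftring} has proved over $\rca$ alone that the case $\nu=1$ is equivalent to $\Pi^1_1$-comprehension. This makes the chain antichain principle redundant in Freund's result as well.

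Two further questions are left open in~\cite{freund}. The first is whether the equivalence extends to all finite~$\nu$. The issue is to cover them with a single proof: Friedman's result shows that recursion along all finite orders goes beyond~$\pica$. The restriction to infinite $\nu$ comes from a theorem of Freund and Rathjen~\cite{fr} on the fixed points $\psi_\nu(D)$ of dilators $D$ on linear orders. That theorem is proved by ordinal analysis, and its uniform finite case is left open as well. The second question concerns \kriz's minimality principle. Freund derives it from $\Pi^1_1$-recursion under an added finiteness hypothesis, and he leaves open whether this hypothesis can be removed. Our first theorem answers these questions. Statements (iii) and~(iv) are spelled out in Sections~\ref{sect:kriz} and~\ref{sect:uniform}.

\begin{theorem}\label{thm:main}
Provably in $\rca$, the following are equivalent for every well order~$\nu$, whether finite or infinite:
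\begin{enumerate}[label=(\roman*)]
\item the uniform Kruskal-Friedman theorem for~$\nu$,
\item $\Pi^1_1$-recursion along~$\nu$,
\item \kriz's minimality principle for~$\nu$, in its original form,
\item the order $\psi_\nu(D)$ is well founded for every dilator $D$ on linear orders.
\end{enumerate}
\end{theorem}

Our reversal does not involve ordinal analysis. It is concrete enough to work with trees in the place of an arbitrary dilator, so that we can also calibrate the theorem that \kriz{} actually proved. Being a $\Pi^1_2$-statement, the latter cannot imply $\Pi^1_1$-comprehension. We show that it amounts to the existence of $\omega$-models, which need not be correct about well foundedness.

\begin{theorem}\label{thm:trees}
The following are equivalent over $\aca$:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal T[\nu]$ is a well partial order for every well order~$\nu$,
\item for every well order $\nu$ and every $Z\subseteq\N$, there is a countable coded $\omega$-model that contains $\nu$ and $Z$ and satisfies $\aca$ and $\Pi^1_1$-recursion along~$\nu$.
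\end{enumerate}
\end{theorem}

The base theory costs nothing here. Indeed, (i) yields $\aca$ over $\rca$ by the argument for \cite[Lemma~4.2]{freund}, which only needs trees without branching.

For a fixed $\nu$, we can measure what is lost when the uniform theorem is restricted to trees. Let $\kf(\nu)$ be the statement that $\mathcal T[\nu;\lambda]$ is a well partial order for every well order~$\lambda$. We write $\nu\cdot n$ for the sum of $n$ copies of~$\nu$.

\begin{theorem}\label{thm:conservation}
For any $\Pi^1_2$-formula $\chi(\nu)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\aca$ proves that $\chi(\nu)$ holds for each well order $\nu$ along which $\Pi^1_1$-recursion is available,
\item there is a standard number $n>0$ such that $\aca$ proves that $\chi(\nu)$ holds for each well order $\nu$ with $\kf(\nu\cdot n)$.
\end{enumerate}
\end{theorem}

Taking $\chi(\nu)$ to say that a given sentence holds if $\nu$ is a singleton, we get:

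\begin{corollary}\label{cor:pica}
The theories $\pica$ and $\aca+\{\kf(n)\,|\,n=1,2,\ldots\}$ prove the same $\Pi^1_2$-sentences.
\end{corollary}

For example, some $\kf(n)$ implies Fra\"iss\'e's conjecture over $\aca$, since A.~Montalb\'an~\cite{montalban} has proved the latter in~$\pica$. We do not obtain an exact characterization of $\kf(\nu)$ for a single~$\nu$.

The closest precursor of Corollary~\ref{cor:pica} is due to Y.~Suzuki and K.~Yokoyama~\cite{sy}. They axiomatize the same $\Pi^1_2$-sentences by $\omega$-models with finitely iterated hyperjumps, and by relativized leftmost path, Ramsey and determinacy principles, extending work of H.~Towsner~\cite{towsner}. Our compactness argument for Theorem~\ref{thm:conservation} follows theirs. Equivalences between well ordering principles and the existence of $\omega$-models have a substantial history, for which we refer to the recent paper by Freund, K.~Kowalik and D.~Manca~\cite{fkm}. The proof-theoretic strength of a symmetric gap condition on trees with ordinal labels was studied by L.~Gordeev~\cite{gordeev}. For sequences in the place of trees, the corresponding statements are equivalent to arithmetical transfinite recursion, by results of Gordeev and Uftring (see~\cite{uftring-gap}). We know of no previous equivalence of this kind for \kriz's theorem.

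We close the introduction with an outline of the proofs. In Section~\ref{sect:systems} we replace $\Pi^1_1$-recursion by the task of filling in an array. Each row has a level $\alpha<\nu$ and belongs to a tree that depends on the rows of lower level. The row should contain a path through its tree if there is one, and it should be blank otherwise. A blank row of a finite approximation can be challenged with a node of its tree. We respond by entering that node into the row and erasing all rows of higher level. The key observation is that these responses move to the left in a lexicographic order, as long as all non-blank rows of the initial approximation have level at most $\alpha$ and all challenges have level at least~$\alpha$. The restriction on challenges matches the gap condition. So if we build a term for each approximation, with the responses as subterms, then the blank approximations give a bad sequence. This is carried out for the uniform theorem in Section~\ref{sect:uniform} and for trees in Section~\ref{sect:trees}. The upper bound is proved in Section~\ref{sect:kriz}, where we simplify the known proofs of \kriz's principle by working modulo finite sets.

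\section{Finite approximations of $\Pi^1_1$-recursion}\label{sect:systems}

In this section, we give a combinatorial form of $\Pi^1_1$-recursion and prove the lemma on which all our reversals depend. The use of blank rows comes from the proof that leftmost paths yield $\Pi^1_1$-comprehension, due to A.~Marcone~\cite{marcone}.

We write $\langle\cdot,\cdot\rangle$ for the Cantor pairing, which is a bijection and strictly increasing in each argument. A finite sequence $s$ is identified with its code, which we assume to be at least its length~$|s|$. The initial segment of length $n$ is denoted by $s\res n$, and $s\subsetneq s'$ means that $s$ is a proper initial segment of~$s'$. Sets are identified with their characteristic functions, and $\Phi_e$ is the $e$-th Turing functional.

Consider sets $P$ and $Y$, and put $Y_{<\alpha}=\{\langle\gamma,n\rangle\in Y\,|\,\gamma<\alpha\}$ for $\alpha<\nu$. A \emph{witness} for $(\alpha,n)$ is an $f:\N\to\N$ with
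\begin{equation*}
(\alpha,n,f\res j,Y_{<\alpha}\res j)\in P\quad\text{for all }j\in\N.
\end{equation*}
We call $Y$ a \emph{$P$-hierarchy} if, for all $\alpha<\nu$ and $n\in\N$, we have $\langle\alpha,n\rangle\in Y$ precisely when $(\alpha,n)$ has no witness. Let $\rec(\nu)$ say that there is a $P$-hierarchy for every~$P$. Over $\rca$, this statement implies that the range of any function $g$ exists: put $(\alpha,n,s,y)$ into $P$ when $g(i)\neq n$ for all $i<|s|$. So it implies~$\aca$. By the Kleene normal form theorem \cite[Lemma~V.1.4]{simpson09}, it is thus equivalent to $\Pi^1_1$-recursion along~$\nu$. In particular, the theory in Theorem~\ref{thm:trees}(ii) is finitely axiomatized, and we can express its satisfaction in a coded $\omega$-model by relativization.

Let $\N_*=\N\cup\{*\}$. For a finite or infinite sequence $\sigma$ over $\N_*$, \emph{row $r$} of~$\sigma$ is the sequence of the entries $\sigma(\langle r,k\rangle)$ with $\langle r,k\rangle<|\sigma|$. A row is \emph{blank} if all its entries are equal to~$*$.

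\begin{definition}\label{def:system}
A \emph{$\nu$-system} consists of a function $\ell:\N\to\nu$ and a set $A$ of triples. We call $\ell(r)$ the \emph{level} of row~$r$. Let $\sigma^{<\alpha}$ result from $\sigma$ when all entries in rows of level at least $\alpha$ are replaced by~$*$. The tree $T_r(\sigma)$ consists of all finite sequences $s$ of numbers such that each $k<|s|$ satisfies
\begin{equation*}
\langle r,k\rangle\leq|\sigma|\quad\text{and}\quad\big(r,\,s\res(k+1),\,\sigma^{<\ell(r)}\res\langle r,k\rangle\big)\in A.
\end{equation*}
We say that $\sigma$ is \emph{legal} if, for each $r$, row $r$ is blank or all its finite initial segments lie in $T_r(\sigma)$. A \emph{solution} is an infinite legal sequence $p$ such that $T_r(p)$ has no path when row $r$ of $p$ is blank. For $Z\subseteq\N$, a \emph{$Z$-solution} is defined in the same way, except that we only exclude paths that are computable from $Z\oplus p$.
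\end{definition}

A sequence is legal precisely when all its finite initial segments are. The constant sequences $*^n$ are always legal. Our $Z$-solutions are a variant of the relative leftmost paths from~\cite{towsner,sy}.

In the next lemma, $m$ is a positive number or~$\omega$. The order $\nu\cdot m$ consists of the pairs $(k,\alpha)$ with $k<m$ and $\alpha<\nu$, compared lexicographically. Given a $(\nu\cdot m)$-system, let $\sigma^{[k]}$ result from $\sigma$ when we blank all rows of levels $(k',\alpha)$ with $k'\geq k$.

\begin{lemma}[$\aca$]\label{lem:universal}
Assume that $Z$ computes the well order~$\nu$. There is a $(\nu\cdot m)$-system, uniformly definable from $\nu,m$ and $Z$, with the following property. Let $p$ be infinite and legal, and let $\mathcal M_k$ be the class of sets that are computable from $Z\oplus p^{[k]}$. For $k<m$ and $P\in\mathcal M_k$, there is a $Y\in\mathcal M_{k+1}$ such that all $\alpha<\nu$ and $n\in\N$ satisfy the following:
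\begin{enumerate}[label=(\alph*)]
\item If $\langle\alpha,n\rangle\notin Y$, then $(\alpha,n)$ has a witness in $\mathcal M_{k+1}$.
\item If $\langle\alpha,n\rangle\in Y$ and $p$ is a solution, then $(\alpha,n)$ has no witness.
\item If $\langle\alpha,n\rangle\in Y$ and $p$ is a $Z$-solution, then no witness for $(\alpha,n)$ is computable from $Z\oplus p$.
\end{enumerate}
\end{lemma}
\begin{proof}
A number $r$ that codes a tuple $(k,e,\alpha,n)$ with $k<m$ and $\alpha<\nu$ receives level $(k,\alpha)$. All other $r$ receive the least level and are not the first component of any triple in~$A$. For $r=(k,e,\alpha,n)$, we put $(r,s,\pi)$ into $A$ unless there is a $j\leq|s|$ with the following two properties:
\begin{itemize}
\item For all $\langle\gamma,n'\rangle<j$ with $\gamma<\alpha$, row $(k,e,\gamma,n')$ of $\pi$ is non-empty. Let $y$ be the binary sequence of length $j$ that has entry $1$ at precisely those of these $\langle\gamma,n'\rangle$ for which the row begins with~$*$.
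\item With oracle $Z\oplus\pi^{[k]}$, the functional $\Phi_e$ returns $0$ on input $(\alpha,n,s\res j,y)$ within $|\pi|$ steps.
\end{itemize}
Given $P\in\mathcal M_k$, pick $e$ such that $\Phi_e$ computes $P$ from $Z\oplus p^{[k]}$. Let $Y$ consist of the pairs $\langle\gamma,n'\rangle$ with $\gamma<\nu$ for which row $(k,e,\gamma,n')$ of $p$ is blank. Since $p$ is legal, this can be read off from the first entry of the row, so that we have $Y\in\mathcal M_{k+1}$.

Fix $r=(k,e,\alpha,n)$. When $\pi$ is an initial segment of $p^{<\ell(r)}$, then $\pi^{[k]}$ is one of $p^{[k]}$, and the sequence $y$ above equals $Y_{<\alpha}\res j$. Hence each witness for $(\alpha,n)$ is a path through $T_r(p)$. Conversely, assume that $f$ violates the condition on witnesses at~$j$. For large~$i$, this $j$ excludes $(r,f\res(i+1),p^{<\ell(r)}\res\langle r,i\rangle)$ from $A$, so that $f$ is no path. Thus the witnesses are exactly the paths through $T_r(p)$, which gives (b) and~(c). In the situation of~(a), row $r$ of $p$ is such a path, and it lies in~$\mathcal M_{k+1}$.
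\end{proof}

If we apply the lemma with $m=1$ and $Z=\nu\oplus P$, we obtain the following.

\begin{corollary}[$\aca$]\label{cor:solutions}
If every $\nu$-system has a solution, then $\Pi^1_1$-recursion is available along~$\nu$.
\end{corollary}

For the rest of this section, we fix a $\nu$-system.

\begin{definition}
A \emph{challenge} to a legal sequence $\sigma$ is a number $i=\langle r,s\rangle<|\sigma|$ such that row $r$ of $\sigma$ is blank and $s$ is a non-empty element of $T_r(\sigma)$. Its level is~$\ell(r)$. The \emph{response} $\sigma[i]$ is the sequence of length $\langle r,|s|-1\rangle+1$ in which row $r$ equals~$s$, all rows of level above $\ell(r)$ are blank, and all other entries are those of~$\sigma$. A sequence is \emph{$\alpha$-clean} if all its rows of level above $\alpha$ are blank.
\end{definition}

\begin{lemma}[$\rca$]\label{lem:basic}
Let $\sigma$ be legal.
\begin{enumerate}[label=(\alph*)]
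\item If $i=\langle r,s\rangle$ is a challenge to $\sigma$, then $\sigma[i]$ is legal and $\ell(r)$-clean, and we have $|\sigma[i]|\leq i<|\sigma|$.
\item For $i<|\sigma|$, the segment $\sigma\res i$ determines whether $i$ is a challenge to~$\sigma$. If it is, then $\sigma\res i$ also determines $\sigma[i]$.
\item For challenges $i=\langle r,s\rangle$ and $j=\langle r,s'\rangle$ with $s\subsetneq s'$, we have $\sigma[i]\subsetneq\sigma[j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Our convention on codes gives $\langle r,|s|-1\rangle<\langle r,s\rangle$ for non-empty~$s$. This yields the bound in~(a). It also yields~(b), because a row of a legal sequence is blank as soon as its first entry is~$*$. For a row $r'$ with $\ell(r')\leq\ell(r)$, the sequence $\sigma[i]^{<\ell(r')}$ is an initial segment of $\sigma^{<\ell(r')}$. So the legality of $\sigma$ and $s\in T_r(\sigma)$ ensure that these rows of $\sigma[i]$ are as required. The remaining rows are blank. Part~(c) is immediate from the definition.
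\end{proof}

For a partial order $E$ and finite sequences $u,v$ over $E$, we write $u\sqsubset v$ if we have $v\subsetneq u$ or there is an $i<\min\{|u|,|v|\}$ with $u\res i=v\res i$ and $u(i)<_Ev(i)$. This is a strict partial order, and for linear $E$ it is the Kleene-Brouwer order. We use the symbol $\prec$ for the case where $E$ is $\N_*$ with pairwise incomparable numbers below~$*$. So $\sigma\prec\tau$ says that $\sigma$ properly extends $\tau$, or that $\sigma$ has a number and $\tau$ has $*$ at the first position where they differ.

An \emph{$\alpha$-chain} is a list $\tau_0,\ldots,\tau_m$ of finite legal sequences in which each $\tau_{k+1}$ is the response to a challenge to $\tau_k$ that has level at least~$\alpha$. The following is the key observation from the introduction.

\begin{lemma}[$\rca$]\label{lem:key}
Let $\tau_0,\ldots,\tau_m$ be an $\alpha$-chain, where $\tau_0$ is $\alpha$-clean. If $m>0$, then $\tau_m\prec\tau_0$. For arbitrary $m$, we thus have $\tau_m\prec\tau$ whenever $\tau\subsetneq\tau_0$.
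\end{lemma}
\begin{proof}
By induction on $k\leq m$, we show
\begin{equation}\label{eq:persist}
j<|\tau_k|\text{ and }\tau_0(j)\neq *\quad\Rightarrow\quad\tau_k(j)=\tau_0(j).
\end{equation}
For the step, consider $j<|\tau_{k+1}|$ with $\tau_0(j)\neq *$. As $\tau_0$ is $\alpha$-clean, the row that contains position $j$ has level at most~$\alpha$. By the induction hypothesis, this row is not blank in~$\tau_k$. So it is neither the challenged row nor of higher level than the latter, and the response leaves its entries unchanged.

Now let $m>0$, and let $r$ be the row of the last challenge. For $j=\langle r,0\rangle$ we have $\tau_{m-1}(j)=*$, which gives $\tau_0(j)=*$ by~\eqref{eq:persist}. On the other hand, $\tau_m(j)$ is a number. Hence there is a first position where $\tau_m$ and $\tau_0$ differ. By~\eqref{eq:persist}, the entry of $\tau_0$ at this position is~$*$. The final claim holds since $\tau\subsetneq\tau_0$ entails $\tau_0\prec\tau$.
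\end{proof}

\section{\kriz's minimality principle without finiteness}\label{sect:kriz}

In this section, we derive the original form of \kriz's principle from $\Pi^1_1$-recursion. The following notion is taken from~\cite[Definition~1.4]{kriz}.

\begin{definition}
A \emph{\kriz{} order over $\nu$} is a quasi order $(X,\leq)$ with a function $q:X\to\nu$ and a binary relation $\ll$ such that
\begin{enumerate}[label=(G\arabic*)]
\item $s\leq t$ implies $q(s)\leq q(t)$,
\item $r\leq s\ll t$ and $q(r)\leq q(t)$ imply $r\leq t$,
\item $s_0\ll\ldots\ll s_n$ with $n>0$ implies $s_0\ll s_n$, provided that the minimum of the values $q(s_i)$ is attained for $i=0$ or $i=n$,
\item $\ll$ has no infinite descending sequence.
\end{enumerate}
\end{definition}

The version in \cite[Definition~3.1]{freund} demands, in addition, that each element has only finitely many $\ll$-predecessors. We make no such assumption.

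Within this section, a \emph{sequence} is a function from an infinite subset of $\N$ to~$X$. It is \emph{regular} if $q\circ g$ is non-decreasing, where $g$ is the sequence in question. For a relation $R$ on $X$ and sequences $g$ and $h$, we write $h\mathrel{R}g$ if we have $\dom(h)\subseteq\dom(g)$ and $h(i)\mathrel{R}g(i)$ for all $i\in\dom(h)$. Let $\ll^*$ be the reflexive transitive closure of~$\ll$. \emph{\kriz's minimality principle for $\nu$} \cite[Theorem~1.5]{kriz} is the following statement: in any \kriz{} order over $\nu$, each bad $f:\N\to X$ admits a regular bad $g\ll^*f$ for which there is no bad $h\ll g$.

Let us abbreviate
\begin{equation*}
s\tle t\quad:\Leftrightarrow\quad s=t\text{ or }\big(s\ll t\text{ and }q(s)\geq q(t)\big).
\end{equation*}
Condition (G3) shows that $\tle$ is transitive and that we have
\begin{equation}\label{eq:absorb}
s\ll t\tle u\quad\Rightarrow\quad s\ll u.
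\end{equation}
We write $h\tlae g$ if $h\tle g$ holds once finitely many indices are removed from~$h$. This relation is reflexive and transitive.

The next proof keeps the splicing argument of Nash-Williams~\cite{nash-williams} and \kriz, as well as Freund's idea~\cite{freund} to identify all labels below $\alpha$ at stage~$\alpha$. It departs from these sources in two ways. We diagonalize over the earlier stages instead of taking pointwise limits. Also, we secure regularity after minimizing, by passing to the indices where the label sets a record. It is this second change that removes the need for finiteness.

\begin{theorem}[$\rca$]\label{thm:kriz}
For any well order $\nu$, \kriz's minimality principle for $\nu$ follows from $\Pi^1_1$-recursion along~$\nu$.
\end{theorem}
\begin{proof}
The assumption yields $\Pi^1_1$-comprehension, and hence recursion along $\nu+1$. Consider a bad $f:\N\to X$, and assume for a contradiction that every regular bad $g\ll^*f$ admits a bad $h\ll g$.

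We first extend $\ll$ to a well order $\lessdot$ on~$X$. By~(G4), the finite $\ll$-descending sequences are well ordered by the Kleene-Brouwer order. Map each $s$ to the least such sequence that ends with~$s$, and let $\lessdot$ be the induced order. If $s\ll t$, we can append $s$ to the sequence for $t$, which shows $s\lessdot t$. For $\alpha\leq\nu$, put $q_\alpha(s)=q(s)$ if $q(s)\geq\alpha$, and $q_\alpha(s)=-1$ otherwise. We get a well order $<_\alpha$ on $X$ by comparing the values of $q_\alpha$ and breaking ties with~$\lessdot$.

By recursion on $\alpha\leq\nu$, we construct sequences $g_\alpha$ with these properties:
\begin{enumerate}[label=(\alph*)]
\item $g_\alpha$ is regular and bad, and $g_\alpha\ll^*f$.
\item $g_\alpha\tlae g_\gamma$ for all $\gamma<\alpha$.
\item If $h\ll g_\alpha$ is bad, then $q(h(i))\geq\alpha$ and $q(h(i))>q(g_\alpha(i))$ for all $i\in\dom(h)$.
\end{enumerate}
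As $q$ has values below $\nu$, property~(c) rules out any bad $h\ll g_\nu$. This will be the desired contradiction.

\emph{Step 1: diagonalization.} This step is only needed for $\alpha>0$. Let $\beta(n)$ be the largest ordinal among $0$ and the $\gamma<\alpha$ with code at most~$n$. Then $\beta$ is non-decreasing, and each $\gamma<\alpha$ satisfies $\gamma\leq\beta(n)$ for large~$n$. Let $i_n$ be the least element of $\dom(g_{\beta(n)})$ that exceeds all previous $i_k$ and satisfies
\begin{equation*}
i_n\in\dom(g_{\beta(k)})\quad\text{and}\quad g_{\beta(n)}(i_n)\tle g_{\beta(k)}(i_n)\quad\text{for all }k\leq n.
\end{equation*}
It exists by~(b). Define $d(i_n)=g_{\beta(n)}(i_n)$. For $k<n$ we have
\begin{equation*}
q(d(i_k))\leq q(g_{\beta(k)}(i_n))\leq q(d(i_n)),
\end{equation*}
so $d$ is regular. If we had $d(i_k)\leq d(i_n)$, then (G2) would give $g_{\beta(k)}(i_k)\leq g_{\beta(k)}(i_n)$. Thus $d$ is bad, and clearly $d\ll^*f$. The restriction of $d$ to the indices from $i_n$ onwards is $\tle g_{\beta(n)}$. Together with~(b), this yields $d\tlae g_\gamma$ for all $\gamma<\alpha$. Furthermore, let $h\ll d$ be bad with $i_n\in\dom(h)$. By~\eqref{eq:absorb}, the part of $h$ from $i_n$ onwards is $\ll g_{\beta(n)}$. So (c) for $\beta(n)$ shows
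\begin{equation}\label{eq:diag}
q(h(i_n))\geq\beta(n)\quad\text{and}\quad q(h(i_n))>q(d(i_n)).
\end{equation}
In particular, every bad $h\ll d$ satisfies $h\tle d$.

\emph{Step 2: minimization.} Let $\mathcal C_0$ be the class of bad $h\ll^*f$. For $\alpha>0$, let $\mathcal C_\alpha$ be the class of bad $h\ll d$. The first class contains $f$, and the second is non-empty by our assumption. We list the graph of a sequence $\bar g$ in order of increasing indices. Given the pairs chosen so far, consider all members of $\mathcal C_\alpha$ that begin with these pairs. Among their next pairs $(i,s)$, choose the one with $<_\alpha$-least $s$, and then with least~$i$. Since membership in $\mathcal C_\alpha$ depends on finite initial segments only, we get $\bar g\in\mathcal C_\alpha$. Deleting finitely many pairs from $\bar g$ gives another member of $\mathcal C_\alpha$. By minimality, it follows that $q_\alpha\circ\bar g$ is non-decreasing.

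\emph{Step 3: records.} Call $j\in\dom(\bar g)$ a record if $q(\bar g(i))\leq q(\bar g(j))$ holds for all $i<j$ in $\dom(\bar g)$. There are infinitely many records. To see this, fix $j\in\dom(\bar g)$, and let $\gamma$ be the maximum of the values $q(\bar g(i))$ with $i\leq j$. It suffices to find a $k>j$ with $q(\bar g(k))\geq\gamma$, as the least such $k$ is a record. If $\gamma\geq\alpha$, any $k>j$ in the domain will do, because $q_\alpha\circ\bar g$ is non-decreasing. If $\gamma<\alpha$, any sufficiently large $k$ in the domain will do, by~\eqref{eq:diag}.

Let $g_\alpha$ be the restriction of $\bar g$ to its records. Then (a) is clear. For $\alpha>0$ we have $g_\alpha\tle d$, which gives~(b). To prove~(c), take a bad $h\ll g_\alpha$ and an index $k\in\dom(h)$. We have $h\in\mathcal C_\alpha$, where we use \eqref{eq:absorb} and $g_\alpha\tle d$ if $\alpha>0$. Let $h'$ coincide with $\bar g$ below $k$ and with $h$ from $k$ onwards. Assume that we had $\bar g(i)\leq h(j)$ with $i<k\leq j$. Since $j$ is a record and $h(j)\ll\bar g(j)$, condition (G2) would yield $\bar g(i)\leq\bar g(j)$, which is false. Hence $h'$ is bad and lies in $\mathcal C_\alpha$. By minimality we get $\bar g(k)\leq_\alpha h(k)$. But we also have $h(k)\lessdot\bar g(k)$, so that $q_\alpha(h(k))>q_\alpha(\bar g(k))$ must hold. This entails both inequalities in~(c).

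It remains to explain why the construction is available. Let $Y_\alpha$ be the set of finite partial functions that are not initial segments of members of~$\mathcal C_\alpha$. Then $\bar g$ and $g_\alpha$ are obtained from $\alpha$ and $Y_\alpha$ by fixed arithmetical definitions. Hence $d$ and the class $\mathcal C_\alpha$ are uniformly arithmetical in $\alpha$ and $\langle Y_\gamma\,|\,\gamma<\alpha\rangle$. The set $Y_\alpha$ is thus uniformly $\Pi^1_1$ in these data, and the sets $Y_\alpha$ exist by recursion along $\nu+1$. The statement that $g_\alpha$ is a sequence with properties (a) to~(c) is $\Pi^1_1$ in the resulting hierarchy. So $\Pi^1_1$-comprehension justifies its proof by induction on~$\alpha$.
\end{proof}

\section{From the uniform theorem to $\Pi^1_1$-recursion}\label{sect:uniform}

In this section, we complete the proof of Theorem~\ref{thm:main}. We work in $\aca$ and fix a $\nu$-system until the final proof. The plan is to define a normal $\po$-dilator $W$ that preserves well partial orders unless the system has a solution, and then to write down a bad sequence in~$\mathcal TW[\nu]$. The idea to turn a failed search into a dilator is taken from~\cite{freund-bh,fr}.

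Let $\N_*$ be ordered as $\omega+1$, with $*$ on top. For a partial order $X$, let $E(X)$ be the product order $\N_*\times(X\cup\{\circ\})$, where the new element $\circ$ is incomparable with all elements of~$X$.

\begin{definition}\label{def:W}
The set $W(X)$ consists of the finite sequences $u=\langle(\sigma(i),x_i)\,|\,i<|\sigma|\rangle$ over $E(X)$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $\sigma$ is legal,
\item we have $x_i\in X$ precisely when $i$ is a challenge to~$\sigma$,
\item if $i=\langle r,s\rangle$ and $j=\langle r,s'\rangle$ are challenges to $\sigma$ with $s\subsetneq s'$, then $x_i\not\leq x_j$.
\end{enumerate}
Let $\supp(u)$ be the set of all $x_i\in X$, and put
\begin{equation*}
u\leq v\quad:\Leftrightarrow\quad u\sqsubseteq v\text{ and }\supp(u)\leqf\supp(v).
\end{equation*}
For a quasi embedding $f:X\to Y$, the map $W(f)$ replaces each $x_i\in X$ by~$f(x_i)$.
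\end{definition}

\begin{lemma}\label{lem:W}
The transformation $W$ is a normal $\po$-dilator. If the system has no solution, then $W$ is a $\wpo$-dilator.
\end{lemma}
\begin{proof}
The relation on $W(X)$ is the intersection of a partial order and a quasi order, and hence a partial order. Normality holds by definition. A quasi embedding $f$ preserves~(W3). It is also injective, so that $W(f)$ preserves the first position at which two sequences differ. It follows that $W(f)$ reflects the order, and that it preserves the order when $f$ does. Functoriality and the naturality of supports are clear. If $f$ is an embedding with $\supp(v)\subseteq\rng(f)$, we can replace the entries of $v$ by their preimages. The result satisfies~(W3) because $f$ preserves the order, and it is mapped to~$v$.

Now let $X$ be a well partial order, and assume that $u_0,u_1,\ldots$ is bad in $W(X)$. We show that there is a solution. By Higman's lemma and Ramsey's theorem, we may assume $\supp(u_m)\leqf\supp(u_n)$ for all $m<n$. This gives $u_m\not\sqsubseteq u_n$ for $m<n$. Let $B$ be the tree of all initial segments of the $u_n$. It is infinite, since the $u_n$ are distinct, and it is contained in $W(X)$ by Lemma~\ref{lem:basic}(b).

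The tree $B$ is finitely branching. Otherwise we find a node $v$, indices $n(0)<n(1)<\ldots$ and distinct $a_k\in E(X)$ such that $u_{n(k)}$ extends $v^\frown a_k$. As $E(X)$ is a well partial order, there are $k<l$ with $a_k<a_l$. But this yields $u_{n(k)}\sqsubset u_{n(l)}$.

K\H{o}nig's lemma now provides a path $\langle(p(i),x_i)\,|\,i\in\N\rangle$ through~$B$. The sequence $p$ is legal. Assume that row $r$ of $p$ is blank and that $f$ is a path through $T_r(p)$. Then all numbers $i(k)=\langle r,f\res(k+1)\rangle$ are challenges to~$p$. By~(W3), the elements $x_{i(k)}$ form a bad sequence in $X$, which is impossible. So $p$ is a solution.
\end{proof}

\begin{proposition}\label{prop:bad}
The order $\mathcal TW[\nu]$ contains a bad sequence.
\end{proposition}
\begin{proof}
Put $X=\mathcal TW[\nu]$. For finite legal $\sigma$, we use recursion on $|\sigma|$ to define
\begin{equation}\label{eq:u}
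\begin{gathered}
u(\sigma)=\langle(\sigma(i),x_i)\,|\,i<|\sigma|\rangle\quad\text{with}\\
x_i=\begin{cases}\kappa(\ell(r),u(\sigma[i])) & \text{if $i=\langle r,s\rangle$ is a challenge to $\sigma$},\\ \circ & \text{otherwise}.\end{cases}
\end{gathered}
\end{equation}
This presupposes $u(\sigma[i])\in W(X)$. We use a default value for $x_i$ if that fails, and we will see that it never does. By Lemma~\ref{lem:basic}(b), the entry $x_i$ depends on $\sigma\res i$ only. Hence we have
\begin{equation}\label{eq:u-mon}
\sigma\prec\tau\quad\Rightarrow\quad u(\sigma)\sqsubset u(\tau).
\end{equation}
By induction on $n$, we prove the following two statements:
\begin{enumerate}[label=(\alph*)]
\item If $\sigma$ is legal with $|\sigma|\leq n$, then $u(\sigma)\in W(X)$.
\item If $\tau'$ is legal and $\alpha$-clean with $|\tau'|\leq n$, then $\kappa(\alpha,u(\tau))\not\leq\kappa(\alpha,u(\tau'))$ holds for all $\tau\subsetneq\tau'$.
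\end{enumerate}
For (a), only condition (W3) needs an argument. In view of parts (a) and~(c) of Lemma~\ref{lem:basic}, it is an instance of~(b) for sequences of length below~$n$.

For~(b), assume that the inequality holds. Consider $\alpha$-chains $\tau'=\tau_0,\ldots,\tau_m$ such that $\kappa(\alpha,u(\tau))\leq\kappa(\beta,u(\tau_m))$ holds for some $\beta<\nu$. The chain with $m=0$ is an example. Since lengths decrease along a chain, we may pick one that cannot be extended. By~\eqref{eq:fp}, there are two cases. In one of them, $\kappa(\alpha,u(\tau))$ is below or equal to an element $\kappa(\ell(r),u(\tau_m[i]))$ of $\supp(u(\tau_m))$. Again by~\eqref{eq:fp}, this forces $\ell(r)\geq\alpha$, so that the chain could be extended by $\tau_m[i]$. Hence we are in the other case, where $u(\tau)\leq u(\tau_m)$ and thus $u(\tau)\sqsubseteq u(\tau_m)$. However, Lemma~\ref{lem:key} gives $\tau_m\prec\tau$, and \eqref{eq:u-mon} turns this into $u(\tau_m)\sqsubset u(\tau)$. We have reached a contradiction.

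The sequences $*^n$ are legal and $0$-clean. So (b) shows that the terms $\kappa(0,u(*^n))$ form a bad sequence.
\end{proof}

The same construction works for linear orders. We recall the setting of~\cite[Definitions~1.1 and~1.4]{fr}. A \emph{predilator} $D$ is an endofunctor on the category of linear orders and embeddings, with supports as for $\po$-dilators. It is a \emph{dilator} if it preserves well orders. The linear order $Y=\psi_\nu(D)$ exists in $\rca$ for any well order~$\nu$. It comes with an embedding $\pi:Y\to\nu\times D(Y)$ into the lexicographic product. The relation that holds between $y'$ and $y$ when $\pi(y)=(\beta,v)$ and $y'\in\supp(v)$ is well founded, so that one can define
\begin{equation*}
G_\alpha(u)=\bigcup\big\{\{v\}\cup G_\alpha(v)\,\big|\,\pi(y)=(\beta,v)\text{ for some $y\in\supp(u)$ and }\beta\geq\alpha\big\}.
\end{equation*}
The range of $\pi$ consists of the pairs $(\alpha,u)$ such that all elements of $G_\alpha(u)$ are smaller than~$u$.

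\begin{proposition}\label{prop:linear}
If the system has no solution, then there is a dilator $D$ such that $\psi_\nu(D)$ is ill founded.
\end{proposition}
\begin{proof}
For linear $X$, let $D(X)$ have the same elements and supports as $W(X)$, with the same action on embeddings. We now order $\N_*\times(X\cup\{\circ\})$ lexicographically, with $\circ$ below $X$, and equip $D(X)$ with the resulting Kleene-Brouwer order. This yields a predilator. If $X$ is a well order and $D(X)$ is not, then the tree $D(X)$ has a path. As in the proof of Lemma~\ref{lem:W}, that path provides a solution. So $D$ is a dilator.

Put $Y=\psi_\nu(D)$ and define $u(\sigma)$ as in~\eqref{eq:u}, with $\pi^{-1}$ in the place of~$\kappa$. Implication~\eqref{eq:u-mon} holds for the same reason as before. By induction on $|\sigma|$, we show that $u(\sigma)$ is a well defined element of $D(Y)$, and that $(\alpha,u(\sigma))\in\rng(\pi)$ holds if $\sigma$ is $\alpha$-clean. The entries $x_i$ are defined by the induction hypothesis and Lemma~\ref{lem:basic}(a). For $i$ and $j$ as in~(W3), we have $\sigma[j]\prec\sigma[i]$. This gives $u(\sigma[j])<u(\sigma[i])$ and hence $x_j<x_i$, as required. Unfolding the definition, we see that $G_\alpha(u(\sigma))$ consists of the values $u(\tau_m)$ for $\alpha$-chains $\sigma=\tau_0,\ldots,\tau_m$ with $m>0$. When $\sigma$ is $\alpha$-clean, these values are smaller than $u(\sigma)$, by Lemma~\ref{lem:key} and~\eqref{eq:u-mon}. This completes the induction. Finally, the elements $\pi^{-1}(0,u(*^n))$ form a descending sequence in~$Y$.
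\end{proof}

We can now assemble our first main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:kriz} shows that (ii) implies~(iii). By \cite[Theorem~3.6]{freund}, statement~(i) follows over $\rca$ from the restriction of~(iii) to orders in which all elements have finitely many $\ll$-predecessors. That result holds for any~$\nu$.

Assume~(i). As $\mathcal TW[1]$ embeds into $\mathcal TW[\nu]$ by \cite[Corollary~2.10]{freund}, we get the uniform theorem for a single label. According to Uftring~\cite[Theorem~1]{uftring}, the latter implies $\Pi^1_1$-comprehension over $\rca$, so that we may use~$\aca$. Now Lemma~\ref{lem:W} and Proposition~\ref{prop:bad} show that every $\nu$-system has a solution. Corollary~\ref{cor:solutions} yields~(ii).

Statement~(i) also implies~(iv), by the following known argument. In $\aca$, any dilator $D$ admits a natural family of quasi embeddings into a normal $\wpo$-dilator~$W$, as shown in \cite[Section~5]{frw}. For any~$\nu$, such a family induces a quasi embedding of $\psi_\nu(D)$ into $\mathcal TW[\nu]$, by \cite[Theorem~4.4]{freund}. Hence $\psi_\nu(D)$ is well founded.

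Finally, assume~(iv). The order $\psi_1(D)$ embeds into $\psi_\nu(D)$ by \cite[Proposition~2.1]{fr}. So we obtain~(iv) for $\nu=1$, which implies $\Pi^1_1$-comprehension over $\rca$ by \cite[Corollary~4.4]{fr}. Having secured $\aca$, we get~(ii) from Proposition~\ref{prop:linear} and Corollary~\ref{cor:solutions}.
\end{proof}

Note that the earlier results for a single label were only needed to reach~$\aca$ from~$\rca$.

\section{From the theorem for trees to $\omega$-models}\label{sect:trees}

In this section, we prove Theorems~\ref{thm:trees} and~\ref{thm:conservation}, working in~$\aca$. We begin by noting that plain labels can be simulated by gap labels.

\begin{lemma}\label{lem:plain}
There is a quasi embedding of $\mathcal T[\nu;\lambda]$ into $\mathcal T[\nu+\lambda]$.
\end{lemma}
\begin{proof}
We attach a leaf to each vertex, by setting
\begin{equation*}
F((\alpha,\xi)\star[s_0,\ldots,s_{m-1}])=\alpha\star[(\nu+\xi)\star[\,],F(s_0),\ldots,F(s_{m-1})].
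\end{equation*}
Assume $F(s)\leq F(t)$ and argue by induction on the size of~$t$. The gap label at the root of $s$ is at most the one at the root of~$t$. No value of $F$ is below or equal to a leaf. So in case~(T2), we have $F(s)\leq F(t_j)$ for an immediate subtree $t_j$ of~$t$, and we get $s\leq t$ inductively. In case~(T1), each $F(s_i)$ must be matched with some $F(t_j)$, for the same reason. The new leaf of $F(s)$ must be matched with that of $F(t)$, because the roots of the $F(t_j)$ have labels below~$\nu$. This gives the required inequality between plain labels, and $s\leq t$ follows by~(T1).
\end{proof}

We come to the analogue of Proposition~\ref{prop:bad}. When there is no $Z$-solution, each infinite legal sequence is refuted by a computation. This gives a well founded tree, which supplies the plain labels. These labels and the multiset order will take over the role that $\sqsubset$ has played in the previous section.

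\begin{proposition}\label{prop:trees}
If $\kf(\nu+1)$ holds, then each $\nu$-system has a $Z$-solution for every $Z\subseteq\N$.
\end{proposition}
\begin{proof}
Assume that there is no $Z$-solution. We construct a well order $\lambda$ and a bad sequence in $\mathcal T[\nu+1;\lambda]$.

Consider a finite legal $\sigma$ and a number $e=\langle r,e'\rangle$. Let $s_e(\sigma)$ be the longest $s$ such that $\langle r,s\rangle$ is a challenge to $\sigma$ and $\Phi_{e'}$ computes each entry of $s$ from $Z\oplus\sigma$ within $|\sigma|$ steps. If there is no such $s$, let $s_e(\sigma)$ be empty. When $\sigma'$ is a legal extension of~$\sigma$, then $s_e(\sigma')$ extends $s_e(\sigma)$, by Lemma~\ref{lem:basic}(b). We thus get a tree
\begin{equation*}
V=\big\{\langle(\sigma(e),n_e)\,|\,e<|\sigma|\rangle\;\big|\;\sigma\text{ is legal and }|s_e(\sigma)|\leq n_e\text{ for all }e<|\sigma|\big\}.
\end{equation*}
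Suppose that $\langle(p(e),n_e)\,|\,e\in\N\rangle$ is a path through~$V$. Then $p$ is legal but no $Z$-solution. So for some blank row $r$, some $\Phi_{e'}$ computes a path through $T_r(p)$ from $Z\oplus p$. For $e=\langle r,e'\rangle$, the lengths $|s_e(p\res n)|$ then tend to infinity, although they are bounded by~$n_e$. Hence $V$ has no path, and its Kleene-Brouwer order is a well order. Let $\lambda$ be the lexicographic product $V\times\{0,1,2\}$ with an added top element~$\top$. For finite legal $\sigma$, we put
\begin{equation*}
v(\sigma)=\langle(\sigma(e),|s_e(\sigma)|)\,|\,e<|\sigma|\rangle\in V.
\end{equation*}

By recursion on $|\sigma|$, we define trees $b_e(\sigma)$ for $e\leq|\sigma|$, a tree $c(\sigma)$, and trees $t_\alpha(\sigma)$ for $\alpha<\nu$. In the first line below, we write $e=\langle r,e'\rangle$ and $i=\langle r,s_e(\sigma)\rangle$:
\begin{align*}
b_e(\sigma)&=\begin{cases}
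(\nu,(v(\sigma)\res e,0))\star[t_{\ell(r)}(\sigma[i])] & \text{if $e<|\sigma|$ and $s_e(\sigma)$ is non-empty},\\
(\nu,(v(\sigma)\res e,1))\star[\,] & \text{if $e<|\sigma|$ and $s_e(\sigma)$ is empty},\\
(\nu,(v(\sigma),2))\star[\,] & \text{if $e=|\sigma|$},
\end{cases}\\
c(\sigma)&=(\nu,\top)\star[b_0(\sigma),\ldots,b_{|\sigma|}(\sigma)].
\end{align*}
The root of $t_\alpha(\sigma)$ has label $(\alpha,\top)$. Its immediate subtrees are $w_\sigma(j)$ copies of $c(\sigma\res j)$ for each $j\leq|\sigma|$, where
\begin{equation*}
w_\sigma(j)=\begin{cases}0 & \text{if $j<|\sigma|$ and $\sigma(j)\in\N$},\\ 1 & \text{if $j<|\sigma|$ and $\sigma(j)=*$},\\ 2 & \text{if $j=|\sigma|$}.\end{cases}
\end{equation*}
A tree with gap label $\nu$ at the root is not below or equal to any $t_\alpha(\sigma)$. If such a tree is below or equal to $b_e(\sigma)$, this must therefore hold by~(T1). In view of the plain label $\top$, we obtain
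\begin{equation}\label{eq:sorts}
c(\pi)\not\leq t_\alpha(\sigma)\quad\text{and}\quad c(\pi)\not\leq b_e(\sigma)
\end{equation}
for all arguments. By induction on $n$, we now prove the following:
\begin{enumerate}[label=(\alph*)]
\item If $\pi'$ is legal with $|\pi'|\leq n$, then $c(\pi)\not\leq c(\pi')$ for all $\pi\subsetneq\pi'$.
\item If $\tau'$ is legal and $\alpha$-clean with $|\tau'|\leq n$, then $t_\alpha(\tau)\not\leq t_\alpha(\tau')$ for all $\tau\subsetneq\tau'$.
\end{enumerate}

To prove~(a), assume $c(\pi)\leq c(\pi')$. By~\eqref{eq:sorts}, this holds by~(T1). So there is an injection $\varphi$ with $b_e(\pi)\leq b_{\varphi(e)}(\pi')$ for all $e\leq|\pi|$. As noted above, these inequalities hold by~(T1) as well, so that they entail inequalities between the plain labels at the roots. Let $k$ be the least number with $k=|\pi|$ or $s_k(\pi)\neq s_k(\pi')$. For $e\leq k$ we have $v(\pi)\res e=v(\pi')\res e$. Since proper extensions are smaller in the Kleene-Brouwer order, the inequality between plain labels forces $\varphi(e)\leq e$. By injectivity, $\varphi$ is the identity on $\{0,\ldots,k\}$. In particular, we get $b_k(\pi)\leq b_k(\pi')$, where the plain labels at the roots have the same first component. We compare the second components:
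\begin{itemize}
\item If $k=|\pi|$, we get $2$ on the left and at most $1$ on the right, which is impossible.
\item If $k<|\pi|$ and $s_k(\pi)$ is empty, then $s_k(\pi')$ is not. We get $1$ on the left and $0$ on the right, which is again impossible.
\item Otherwise, we have non-empty sequences $s_k(\pi)\subsetneq s_k(\pi')$. They give challenges $i$ and $i'$ to $\pi'$ in the same row $r$, and Lemma~\ref{lem:basic} yields $\pi[i]=\pi'[i]\subsetneq\pi'[i']$. Clause~(T1) provides $t_{\ell(r)}(\pi[i])\leq t_{\ell(r)}(\pi'[i'])$. As $\pi'[i']$ is $\ell(r)$-clean and has length below $n$, this contradicts the induction hypothesis for~(b).
\end{itemize}

To prove~(b), assume $t_\alpha(\tau)\leq t_\alpha(\tau')$. Following the applications of~(T2), we reach a subtree $y$ of $t_\alpha(\tau')$ such that $t_\alpha(\tau)\leq y$ holds by~(T1) and all gap labels on the path to the root of $y$ are at least~$\alpha$. Then $c(\tau)$ is below or equal to an immediate subtree of~$y$. By~\eqref{eq:sorts}, the tree $y$ must have the form $t_\beta(\tau'')$. The path to $y$ is composed of segments
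\begin{equation*}
t_\gamma(\rho),\quad c(\rho\res j),\quad b_e(\rho\res j),\quad t_{\ell(r)}((\rho\res j)[i])
\end{equation*}
with $\ell(r)\geq\alpha$. By Lemma~\ref{lem:basic}(b), here $i$ is a challenge to $\rho$ with $(\rho\res j)[i]=\rho[i]$. So there is an $\alpha$-chain from $\tau'$ to $\tau''$, and Lemma~\ref{lem:key} gives $\tau''\prec\tau$. This means that there is a $k\leq\min\{|\tau|,|\tau''|\}$ with
\begin{equation*}
\tau''\res k=\tau\res k\quad\text{and}\quad w_{\tau''}(k)<w_\tau(k).
\end{equation*}
Since $|\tau''|\leq n$, statement~(a) shows $c(\tau\res j)\not\leq c(\tau''\res j')$ whenever $j\leq k<j'$. Hence the injection from~(T1) maps the immediate subtrees $c(\tau\res j)$ with $j\leq k$ to subtrees $c(\tau''\res j')$ with $j'\leq k$. Counting with multiplicities, we get
\begin{equation*}
\textstyle\sum_{j\leq k}w_\tau(j)\leq\sum_{j\leq k}w_{\tau''}(j).
\end{equation*}
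This is false, because the summands agree for $j<k$.

By~(b), the trees $t_0(*^n)$ form a bad sequence in $\mathcal T[\nu+1;\lambda]$.
\end{proof}

Together with Lemma~\ref{lem:universal}, the proposition provides the models that we need.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Assume~(i), and consider $\nu$ and~$Z$. We may suppose that $Z$ computes~$\nu$. Lemma~\ref{lem:plain} yields $\kf(\nu\cdot\omega+1)$. By Proposition~\ref{prop:trees}, the $(\nu\cdot\omega)$-system from Lemma~\ref{lem:universal} has a $Z$-solution~$p$. The classes $\mathcal M_k$ from that lemma are increasing. Their union $\mathcal M$ is arithmetical in $Z\oplus p$ and thus coded as an $\omega$-model. It is closed under joins and Turing reducibility, so that it satisfies~$\rca$. All its members are computable from $Z\oplus p$. Hence parts (a) and~(c) of Lemma~\ref{lem:universal} show that $\mathcal M$ satisfies $\rec(\nu)$. As observed in Section~\ref{sect:systems}, it then satisfies $\aca$ and $\Pi^1_1$-recursion along~$\nu$.

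Conversely, assume~(ii) and consider a sequence $f:\N\to\mathcal T[\nu]$. Take a model $\mathcal M$ as in~(ii) that contains~$f$. A descending sequence in $\mathcal M$ would be a real one, so $\nu$ is a well order in~$\mathcal M$. By Theorem~\ref{thm:main}, applied within $\mathcal M$ to the multiset dilator, there are $i<j$ with $f(i)\leq f(j)$.
\end{proof}

For the last result we use a system with a non-standard number of blocks, in the manner of~\cite[Section~3]{sy}.

\begin{proof}[Proof of Theorem~\ref{thm:conservation}]
For standard~$n$, recursion along $\nu\cdot n$ amounts to $n$ successive recursions along~$\nu$. By Theorem~\ref{thm:main}, it implies $\kf(\nu\cdot n)$. This shows that (ii) entails~(i).

Now assume that (ii) fails, and write $\chi(\nu)$ as $\forall X\exists Y\,\theta(\nu,X,Y)$ with arithmetical~$\theta$. For each standard $n>0$, there is a model of $\aca$ with a well order $\nu$ and a set $X$ that satisfies $\kf(\nu\cdot(n+1))$ and $\forall Y\neg\theta(\nu,X,Y)$. Put $Z=\nu\oplus X$. By Proposition~\ref{prop:trees}, the $(\nu\cdot n)$-system from Lemma~\ref{lem:universal} has a $Z$-solution in that model. Compactness yields a model $\mathcal N$ of $\aca$ with a well order $\nu$ and a set $X$ such that $\forall Y\neg\theta(\nu,X,Y)$ holds and the $(\nu\cdot m)$-system has a $Z$-solution $p$ for some non-standard~$m$.

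Let $\mathcal M$ have the same numbers as $\mathcal N$, and let its sets be the members of the classes $\mathcal M_k$ for standard~$k$, as computed in~$\mathcal N$. As in the previous proof, $\mathcal M$ satisfies $\rca$ and $\rec(\nu)$, and hence also~$\aca$. It contains $\nu$ and~$X$. Since $\Pi^1_1$-statements pass from $\mathcal N$ to $\mathcal M$, it satisfies that $\nu$ is a well order and that $\forall Y\neg\theta(\nu,X,Y)$ holds. So (i) fails as well.
\end{proof}

\end{document}
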